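# A heat kernel proof of the quasi-trace theorem for the Boutet de Monvel algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=P_++G$ be an operator of class zero in the Boutet de Monvel calculus, and let $P_{1,\mathrm D}$ be the Dirichlet realization of a strongly elliptic second-order operator. Grubb and Schrohe proved that the coefficient of $(-\lambda)^{-N}$ in the expansion of $\operatorname{Tr}(A(P_{1,\mathrm D}-\lambda)^{-N})$ is a trace modulo local terms, and that it is a canonical trace on singular Green operators of noninteger order or suitable parity. We give a short proof, which also establishes the full expansion. A change of variables reduces the heat trace to an elementary one-dimensional integral. The commutator statements then follow from the divergence theorem and Lidskii's theorem.

*Math. classification:* 58J42, 35S15

## 1. Introduction

On a closed $n$-dimensional manifold, the canonical trace of Kontsevich and Vishik [KV] extends the operator trace to classical pseudodifferential operators ($\psi$do's) of noninteger order. It can be read off from the resolvent of an auxiliary elliptic operator $P_1$. If $A$ has symbol $a$, the coefficient of $(-\lambda)^{-N}$ in the expansion of $\operatorname{Tr}(A(P_1-\lambda)^{-N})$ is

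$$C_0(A,P_1)=\int \operatorname{f.p.}\!\int \operatorname{tr}a(x,\xi)\,\bar d\xi\,dx+\text{local terms},\tag{1.1}$$

see Lesch [L] and Grubb [G3]. Here f.p. denotes the finite part, and the local terms are absent for noninteger order. As in [GSc2], a quantity is called *local*, or *locally determined*, if it depends only on finitely many homogeneous terms of the symbols involved.

Now let $X$ be compact with boundary, and let $A=P_++G$ be of order $\nu$ and class zero in the calculus of Boutet de Monvel [B]. Grubb and Schrohe [GSc1], [GSc2] obtained the expansion

$$\operatorname{Tr}\big(A(P_{1,\mathrm D}-\lambda)^{-N}\big)\sim\sum_{j\ge0}c_j(-\lambda)^{\frac{n+\nu-j}2-N}+\sum_{l\ge0}\big(c_l'\log(-\lambda)+c_l''\big)(-\lambda)^{-\frac l2-N}.\tag{1.2}$$

They showed that $2c_0'$ is the noncommutative residue $\operatorname{res}A$ of [FGLS]. The main result of [GSc2] is that the total coefficient $C_0(A,P_{1,\mathrm D})$ of $(-\lambda)^{-N}$ is a *quasi-trace*: modulo local terms, it is independent of $P_1$ and vanishes on commutators.

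The difficulty is that the product of $A$ with the resolvent lies outside the standard parameter-dependent calculus. In [GSc1] and [GSc2] the resolvent symbol is split into partial fractions, and the symbol of $A$ is expanded in Laguerre functions. The compositions are then shown to belong to the weakly parametric calculus of [GS] on the boundary. Commutators require a second such analysis and an expansion in iterated commutators with $P_1$. Later, Grubb [G4], [G5] used the finite-regularity calculus of [G2], together with Laguerre expansions, to express the local terms as residues. Seiler [Se1], [Se2] has developed other parameter-dependent calculi for related expansions.

The proof below never determines a symbol class for this product. It rests on three observations.

1. The heat trace $\operatorname{Tr}(Ae^{-\varepsilon^2P_{1,\mathrm D}})$ is an explicit integral over the frequency $\xi$. Up to a power of $|\xi|$, the integrand is a smooth function of $\varepsilon|\xi|$ and $1/|\xi|$. Taylor's formula gives (1.2) and the analogue of (1.1).
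2. For a commutator of singular Green operators, the integrand in the finite part integral is a divergence.
3. The bilinear form $C_0([A,A'],P_{1,\mathrm D})$ vanishes when the orders add up to less than $-n$. By bilinearity alone, it therefore depends on only finitely many terms of the symbols of $A$ and $A'$.

The individual tools are known. The integral lemma is an elementary case of the singular asymptotics lemma of Brüning and Seeley [BS], or of Melrose's push-forward theorem [M1]. The scaled description of heat kernels is classical, cf. [Gr], [M2]. Pairing a left symbol with a right symbol is a device used in [GSc1]. On closed manifolds, Fischer [F] has obtained the canonical trace from $\operatorname{Tr}(A\eta(tP_1))$, with $\eta$ a Schwartz function, without the weakly parametric calculus. The second observation is an operator-valued form of the Stokes property of finite part integrals, cf. Paycha [P]. The use of Lidskii's theorem to interchange factors under a trace is standard, cf. [Si]. What is contributed here is their direct application to the boundary problem. No result of [GSc1], [GSc2], [G4] or [G5] is used.

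## 2. Preliminaries

Let $X$ be a compact $n$-dimensional $C^\infty$ manifold with boundary $X'$, contained in a closed $n$-dimensional manifold $\widetilde X$. Operators act in a vector bundle $E$. In $A=P_++G$, the operator $P_+=r^+Pe^+$ is the truncation of a classical $\psi$do with the transmission property, and $G$ is a polyhomogeneous singular Green operator (s.g.o.) of class 0. We say that $P$ has *normal order* 0 if its symbol and the derivatives of its symbol are $O(1)$ in $\xi_n$ at the boundary.

An *auxiliary operator* is a strongly elliptic second-order differential operator $P_1$ on $\widetilde X$ with scalar principal symbol, shifted so that $P_1$ and $P_{1,\mathrm D}$ have positive lower bounds. Put $R_\lambda=(P_{1,\mathrm D}-\lambda)^{-1}$. We fix a positive integer $N$ such that $2N-n$ exceeds the order of each operator to which $C_0$ is applied. In (1.2), $\lambda\to\infty$ in closed subsectors of $\operatorname{Re}\lambda<0$.

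The following is [GSc2, Theorem 2.1].

**Theorem 2.1.** *Let $A=P_++G$ and $A'=P'_++G'$ have orders $\nu,\nu'\in\mathbb R$, with $G,G'$ of class $0$. The $\psi$do part of an operator of noninteger order is taken to be zero. Let $P_1,P_2$ be auxiliary operators.*

(i) *The difference $C_0(A,P_{1,\mathrm D})-C_0(A,P_{2,\mathrm D})$ is zero if $\nu<-n$ or $\nu\notin\mathbb Z$. Otherwise it depends only on the first $\nu+n+1$ homogeneous terms of the symbols of $A$, $P_1$ and $P_2$.*

(ii) *Suppose that $P,P'$ have normal order $0$, and that both vanish unless $\nu,\nu'\in\mathbb Z$. Then $C_0([A,A'],P_{1,\mathrm D})$ is zero if $\nu+\nu'<-n$ or $\nu+\nu'\notin\mathbb Z$. Otherwise it depends only on the first $\nu+\nu'+n+1$ homogeneous terms of the symbols of $A$, $A'$ and $P_1$.*

We also prove the formulas of [GSc2] for the value of $C_0$ (Theorems 3.2 and 4.1) and the parity statements (Theorem 3.5).

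**Notation and standard facts.** We write $\mathbb N=\{0,1,\dots\}$. On $\mathbb R^m$, $\bar d\xi$ and $\bar dS$ are $(2\pi)^{-m}$ times Lebesgue measure and surface measure. The finite part $\operatorname{f.p.}\int$ is the constant term in the expansion of $\int_{|\xi|\le R}$ in powers of $R$ and $\log R$, as $R\to\infty$.

In local coordinates, $G$ acts through its symbol-kernel:

$$Gu(x)=\iint_{y_n>0}e^{ix'\cdot\xi'}\tilde g(x',x_n,y_n,\xi')\,(\mathcal F_{y'\to\xi'}u)(\xi',y_n)\,dy_n\,\bar d\xi'.$$

Its normal trace has the symbol $\operatorname{tr}_ng=\int_0^\infty\tilde g(x',w,w,\xi')\,dw$. That $\tilde g$ and the symbol $p$ of $P$ are polyhomogeneous of order $\nu$ means that the functions

$$a_G(x',u,v,\omega,s)=s^{\nu+1}\tilde g(x',su,sv,\omega/s),\qquad a_P(x,\omega,s)=s^\nu p(x,\omega/s),\tag{2.1}$$

where $|\omega|=1$ and $0<s\le1$, are smooth down to $s=0$, with $a_G$ and its derivatives rapidly decreasing in $u,v\ge0$. The Taylor coefficients at $s=0$ are the homogeneous terms, restricted to the unit sphere.

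We use three facts from the parameter-independent calculus, see [B], [G1] and [G2, Ch. 2].

* **(F1)** If $A$ has order $\nu$ and class 0, it maps $H^r(X,E)$ continuously to $H^{r-\nu}(X,E)$ for $r\ge0$. In particular, $A\colon H^r\to L^2$ is trace class if also $r>\nu+n$.
* **(F2)** Under the hypotheses of Theorem 2.1(ii), $AA'$ and $A'A$ belong to the calculus and have order $\nu+\nu'$ and class 0.
* **(F3)** On $\mathbb R^n$, let $J$ be the reflection $x_n\mapsto-x_n$. If $P$ has order $\nu$ and the transmission property, then $G^+(P)=r^+Pe^-J$ is an s.g.o. of order $\nu$ and class 0. Its first $j$ homogeneous terms are determined by finite jets, at $x_n=0$, of the first $j$ terms of $p$.

**Localization.** Take a partition of unity $\{\varphi_i\}$ so fine that any four of the supports lie in a common, possibly disconnected, coordinate patch over which $E$ is trivial. Since $A=\sum\varphi_iA\varphi_j$, it suffices to compute traces for operators with kernel compactly supported in one patch. We call such operators *localized* and regard them as acting on $\mathbb R^n_+$. A commutator is likewise a sum of commutators of operators localized in a common patch.

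For localized $A$, let $\chi$ be a cutoff function in the patch that equals 1 near the supports. Then

$$\operatorname{Tr}(Ae^{-\varepsilon^2P_{1,\mathrm D}})=\langle A,H_\varepsilon\rangle:=\int_{\mathbb R^n_+}\operatorname{tr}\,[AH_\varepsilon(\cdot,x)](x)\,dx,\tag{2.2}$$

where $H_\varepsilon(y,x)$ is the smooth kernel of $\chi e^{-\varepsilon^2P_{1,\mathrm D}}\chi$. This kernel consists of an interior term and a boundary layer. The following form of this classical fact is derived in Appendix A.

**Proposition 2.2.** *For $0<\varepsilon\le\frac12$,*

$$H_\varepsilon(y,x)=\frac1\varepsilon\int e^{i(y'-x')\cdot\xi'}\Big[k\Big(\varepsilon,x,\frac{y_n-x_n}\varepsilon,\varepsilon\xi'\Big)+b\Big(\varepsilon,x',\frac{x_n}\varepsilon,\frac{y_n}\varepsilon,\varepsilon\xi'\Big)\Big]\bar d\xi',\tag{2.3}$$

*where $k(\varepsilon,x,z,\eta')$ and $b(\varepsilon,x',u,v,\eta')$ have the following properties.*

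(a) *They are smooth for $\varepsilon,u,v\ge0$ and $z\in\mathbb R$. They are compactly supported in $(\varepsilon,x)$, resp. $(\varepsilon,x')$, and all their derivatives are rapidly decreasing in the other variables.*

(b) *$\int k(0,x,z,0)\,dz=\chi(x)^2I$.*

(c) *In the interior of $\{\chi=1\}$, the coefficients $k_l,b_l$ of $\varepsilon^l$ in their Taylor series are determined by finite jets, at $x$ resp. $(x',0)$, of the first $l+1$ homogeneous terms of the symbol of $P_1$.*

**The integrals to be expanded.** We call $\sigma(\varepsilon,\xi)\in C^\infty([0,\infty)\times\mathbb R^m)$ an *amplitude of order $\nu$* if

$$F(\rho,s,\omega)=s^\nu\sigma(\rho s,\omega/s),\qquad \rho\ge0,\quad 0<s\le1,\quad|\omega|=1,\tag{2.4}$$

is smooth down to $s=0$, with all derivatives rapidly decreasing in $\rho$. Let $f_j(\rho)$ be the coefficient of $s^j$ in the Taylor series of $\int_{|\omega|=1}F\,\bar dS(\omega)$, and put $f_j=0$ for $j\notin\mathbb N$. (For $m=0$ the sphere is empty and all $f_j$ are zero.) The next lemma is proved in Appendix B.

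**Lemma 2.3.** *Let $\sigma$ be an amplitude of order $\nu$ on $\mathbb R^m$, and let $d=\nu+m$. As $\varepsilon\to0+$, the integral $\int\sigma(\varepsilon,\xi)\,\bar d\xi$ has an asymptotic expansion in $\varepsilon^{j-d}$, $\varepsilon^l$ and $\varepsilon^l\log\varepsilon$, with $j,l\in\mathbb N$. The coefficient of $\log\varepsilon$ is $-f_d(0)$, and the constant term is*

$$\operatorname{f.p.}\!\int\sigma(0,\xi)\,\bar d\xi-\int_0^\infty f_d'(\rho)\log\rho\,d\rho.$$

To pass to the resolvent, use

$$AR_\lambda^N=\frac1{\Gamma(N)}\int_0^\infty t^{N-1}e^{\lambda t}Ae^{-tP_{1,\mathrm D}}\,dt.$$

This converges in trace norm by (F1), because $\|e^{-tP_{1,\mathrm D}}\|_{L^2\to H^r}\le Ct^{-r/2}$ and we can take $\max(\nu+n,0)<r<2N$. The transform can be applied termwise to expansions at $t=0$. It sends $t^\alpha$ to $\frac{\Gamma(N+\alpha)}{\Gamma(N)}(-\lambda)^{-N-\alpha}$, and $t^\alpha\log t$ to the $\alpha$-derivative of this expression. Setting $t=\varepsilon^2$, we obtain:

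**Corollary 2.4.** *Suppose that, for small $\varepsilon$, (2.2) is a finite sum of integrals of amplitudes of order $\nu$ on $\mathbb R^n$ or $\mathbb R^{n-1}$. Then (1.2) holds. Each amplitude contributes $\frac12f_d(0)$ to $c_0'$, and its contribution to $C_0(A,P_{1,\mathrm D})$ is*

$$\operatorname{f.p.}\!\int\sigma(0,\xi)\,\bar d\xi+\ell(\sigma),\qquad\ell(\sigma)=-\int_0^\infty f_d'(\rho)\log\rho\,d\rho-\frac{\Gamma'(N)}{2\Gamma(N)}f_d(0).\tag{2.5}$$

## 3. Singular Green operators

The following calculation is the main step.

**Proposition 3.1.** *Let $G$ be a localized s.g.o. of order $\nu\in\mathbb R$ and class $0$. Let $H_\varepsilon$ be any kernel of the form (2.3) with property* (a). *Then $\langle G,H_\varepsilon\rangle=\int\sigma(\varepsilon,\xi')\,\bar d\xi'$ for an amplitude $\sigma$ of order $\nu$ on $\mathbb R^{n-1}$, with*

$$\sigma(0,\xi')=\int\operatorname{tr}\big[\tilde g(x',w,w,\xi')\,k(0,x',w,z,0)\big]\,dz\,dw\,dx'.\tag{3.1}$$

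*The function $f_j$ depends only on the first $j+1$ homogeneous terms of $\tilde g$, and on $b_l$ and $\partial_{x_n}^ik_l|_{x_n=0}$ for $i+l\le j$.*

*Proof.* Formula (2.3) displays the Fourier transform of $H_\varepsilon$ in $y'$. When we apply $G$ and evaluate at $x$, the exponentials cancel. Hence $\langle G,H_\varepsilon\rangle=\int\sigma\,\bar d\xi'$ with

$$\sigma=\frac1\varepsilon\int\operatorname{tr}\big[\tilde g(x',x_n,y_n,\xi')(k+b)\big]\,dx_n\,dy_n\,dx',$$

the arguments of $k$ and $b$ being those in (2.3). All these integrals converge absolutely.

In the $b$-term, put $(x_n,y_n)=(\varepsilon u,\varepsilon v)$. In the $k$-term, put

$$(x_n,y_n)=(w+\varepsilon z_-,\,w+\varepsilon z_+),\qquad z_\pm=\max(\pm z,0).$$

Thus $w=\min(x_n,y_n)$ and $z=(y_n-x_n)/\varepsilon$. The Jacobian is $\varepsilon$, and the quadrant $x_n,y_n>0$ becomes the set $w>0$, $z\in\mathbb R$, which does not depend on $\varepsilon$. We get

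$$\begin{aligned}\sigma(\varepsilon,\xi')={}&\int\operatorname{tr}\big[\tilde g(x',w+\varepsilon z_-,w+\varepsilon z_+,\xi')\,k(\varepsilon,x',w+\varepsilon z_-,z,\varepsilon\xi')\big]\,dw\,dz\,dx'\\&+\varepsilon\int\operatorname{tr}\big[\tilde g(x',\varepsilon u,\varepsilon v,\xi')\,b(\varepsilon,x',u,v,\varepsilon\xi')\big]\,du\,dv\,dx'.\end{aligned}$$

This is smooth for $\varepsilon\ge0$ and gives (3.1). Now set $\varepsilon=\rho s$ and $\xi'=\omega/s$, and replace $w$ by $sw$. By (2.1), the function (2.4) is

$$\begin{aligned}F={}&\int\operatorname{tr}\big[a_G(x',w+\rho z_-,w+\rho z_+,\omega,s)\,k(\rho s,x',s(w+\rho z_-),z,\rho\omega)\big]\,dw\,dz\,dx'\\&+\rho\int\operatorname{tr}\big[a_G(x',\rho u,\rho v,\omega,s)\,b(\rho s,x',u,v,\rho\omega)\big]\,du\,dv\,dx'.\end{aligned}\tag{3.2}$$

Both integrands are smooth in $(\rho,s,\omega)$ for $\rho\ge0$, $0\le s\le1$. Differentiation in these variables produces only factors of polynomial growth in $w,z,u,v,\rho$. In the first integral, $a_G$ decreases rapidly in $w$, and $k$ in $(z,\rho)$. In the second, $b$ decreases rapidly in $(u,v,\rho)$. So $F$ is smooth, and all its derivatives decrease rapidly in $\rho$. Differentiating (3.2) $j$ times at $s=0$ proves the last assertion. ∎

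**Theorem 3.2.** *For a localized s.g.o. $G$ of order $\nu$ and class $0$, (1.2) holds, and*

$$C_0(G,P_{1,\mathrm D})=\int\operatorname{f.p.}\!\int\operatorname{tr}(\operatorname{tr}_ng)(x',\xi')\,\bar d\xi'\,dx'+L(G,P_1).\tag{3.3}$$

*Here $L(G,P_1)=0$ if $\nu<1-n$ or $\nu\notin\mathbb Z$. Otherwise $L(G,P_1)$ is the integral over the boundary of a function of finite jets of the first $\nu+n$ homogeneous terms of the symbols of $G$ and $P_1$.*

*Proof.* By (b), (3.1) equals $\int\operatorname{tr}(\operatorname{tr}_ng)\,dx'$. Apply Corollary 2.4 with $d=\nu+n-1$, and put $L=\ell(\sigma)$. This vanishes if $d\notin\mathbb N$. Otherwise it has the stated form by (3.2) and (c). ∎

Next we compute the first term of (3.3) for a commutator.

**Lemma 3.3.** *Let $G,G'$ be s.g.o.s of orders $\nu,\nu'$ and class $0$, localized in the same patch, and let $g''$ be the symbol of $[G,G']$. Then*

$$\int\operatorname{tr}(\operatorname{tr}_ng'')(x',\xi')\,dx'=\operatorname{div}V(\xi')$$

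*for a smooth vector field $V\sim\sum_{j\ge0}V_{\nu+\nu'-j}$, with $V_r$ homogeneous of degree $r$. Consequently*

$$\int\operatorname{f.p.}\!\int\operatorname{tr}(\operatorname{tr}_ng'')\,\bar d\xi'\,dx'=\int_{|\omega|=1}\omega\cdot V_{2-n}(\omega)\,\bar dS(\omega),\tag{3.4}$$

*where $V_{2-n}=0$ if the degree $2-n$ does not occur.*

*Proof.* Let $g(x',\xi')$ be the Hilbert–Schmidt operator on $L^2(\mathbb R_+,\mathbb C^{\dim E})$ with kernel $\tilde g(x',\cdot,\cdot,\xi')$, and let $\hat g(\theta,\xi')$ be its Fourier transform in $x'$. For all $\alpha$ and $M$,

$$\|\partial_{\xi'}^\alpha\hat g(\theta,\xi')\|_{\mathrm{HS}}\le C_{\alpha,M}\langle\theta\rangle^{-M}\langle\xi'\rangle^{\nu-|\alpha|},\tag{3.5}$$

and similarly for $g'$. The symbol of $GG'$ is exactly $\int e^{ix'\cdot\theta}g(x',\xi'+\theta)\hat g'(\theta,\xi')\,\bar d\theta$. Its trace, integrated in $x'$, is therefore $\int\Phi(\theta,\xi')\,\bar d\theta$, where

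$$\Phi(\theta,\xi')=\operatorname{Tr}\big[\hat g(-\theta,\xi'+\theta)\,\hat g'(\theta,\xi')\big].$$

For $G'G$, replace $\theta$ by $-\theta$ and interchange the two Hilbert–Schmidt factors. This gives $\int\Phi(\theta,\xi'-\theta)\,\bar d\theta$. The difference is the divergence of

$$V(\xi')=\int\!\!\int_0^1\theta\,\Phi(\theta,\xi'-\tau\theta)\,d\tau\,\bar d\theta.$$

The two factors in $\Phi$ are now evaluated at $\xi'+(1-\tau)\theta$ and $\xi'-\tau\theta$. Expand both by Taylor's formula at $\xi'$. By (3.5) and Peetre's inequality,

$$V=\sum_{|\alpha+\beta|<M}c_{\alpha\beta}\int\theta\,\theta^{\alpha+\beta}\operatorname{Tr}\big[\partial_{\xi'}^\alpha\hat g(-\theta,\xi')\,\partial_{\xi'}^\beta\hat g'(\theta,\xi')\big]\bar d\theta+O(\langle\xi'\rangle^{\nu+\nu'-M})\tag{3.6}$$

with constants $c_{\alpha\beta}$. By (2.1), each summand is polyhomogeneous of order $\nu+\nu'-|\alpha+\beta|$, so $V$ has the asserted expansion. Finally,

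$$\int_{|\xi'|\le R}\operatorname{div}V\,\bar d\xi'=R^{n-2}\int_{|\omega|=1}\omega\cdot V(R\omega)\,\bar dS(\omega),$$

and the constant term of this expression is (3.4). ∎

Theorem 3.2 and Lemma 3.3, summed over the localized pieces, give the canonical trace.

**Corollary 3.4.** *If $\nu\notin\mathbb Z$ or $\nu<1-n$, then $C_0(G,P_{1,\mathrm D})$ is independent of $P_1$. If $\nu+\nu'\notin\mathbb Z$ or $\nu+\nu'<1-n$, then $C_0([G,G'],P_{1,\mathrm D})=0$.*

The same formulas cover the parity cases. Fix a collar $X'\times[0,1)$, over which $E$ is lifted from $X'$. Let $G$ be supported in the collar and have integer order $\nu$. We say that $G$ has *parity* $\delta\in\mathbb Z/2$ if the $j$th homogeneous term of $\tilde g$ ($j=0,1,\dots$) is multiplied by $(-1)^{\nu-j+\delta}$ under $\xi'\mapsto-\xi'$. The values $\delta=0$ and $\delta=1$ are the even-even and even-odd cases of [GSc2].

**Theorem 3.5.** *Let $P_1=D_{x_n}^2+P_1'$ on the collar, with $P_1'$ a differential operator on $X'$.*

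(i) *If $G$ has parity $\delta\equiv n$, then $C_0(G,P_{1,\mathrm D})=\operatorname{TR}(\operatorname{tr}_nG)$. That is, (3.3) holds with $L=0$ in product coordinates.*

(ii) *If $G,G'$ have parities $\delta,\delta'$ with $\delta+\delta'\equiv n$, then $C_0([G,G'],P_{1,\mathrm D})=0$.*

*Proof.* Localize with functions of $x'$ alone. By the composition formula $\sum\frac1{\alpha!}\partial_{\xi'}^\alpha g\,D_{x'}^\alpha g'$, this preserves parity, and parities add under composition.

By (c), $k_l$ and $b_l$ can be computed on the product $X'\times\mathbb R_+$. There the method of images gives

$$k_l=h_l(x',\eta')\gamma(z),\qquad b_l=-h_l(x',\eta')\gamma(u+v),\qquad\gamma(z)=(4\pi)^{-1/2}e^{-z^2/4}.$$

Here $h_l$ is the $l$th term of the heat symbol of $P_1'$. Since $P_1'$ is a differential operator, $h_l(x',-\eta')=(-1)^lh_l(x',\eta')$.

As $k_l$ is independent of $x_n$, the coefficient of $s^j$ in (3.2) only pairs the $i$th term of $a_G$ with $k_{j-i}$ and $b_{j-i}$. It is therefore multiplied by $(-1)^{\nu+\delta+j}$ under $\omega\mapsto-\omega$. For $j=d=\nu+n-1$ and $\delta\equiv n$ it is odd. Hence $f_d=0$, which proves (i).

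In (ii), part (i) applies to $[G,G']$. By (3.6), $V_{2-n}(-\omega)=(-1)^{2-n+\delta+\delta'}V_{2-n}(\omega)=V_{2-n}(\omega)$. So (3.4) vanishes. ∎

## 4. Operators with a pseudodifferential part

**Theorem 4.1.** *Let $P$ be localized, of order $\nu\in\mathbb Z$, with the transmission property and any normal order. Then (1.2) holds for $P_+$, and*

$$C_0(P_+,P_{1,\mathrm D})=\int_{\mathbb R^n_+}\operatorname{f.p.}\!\int\operatorname{tr}p(x,\xi)\,\bar d\xi\,dx+L(P_+,P_1).\tag{4.1}$$

*Here $L(P_+,P_1)=0$ if $\nu<-n$. Otherwise it is the sum of an interior integral and a boundary integral of functions of finite jets of the first $\nu+n+1$ homogeneous terms of the symbols of $P$ and $P_1$.*

*Proof.* Extend $b$ to $v\in\mathbb R$ by a fixed continuous linear extension operator $\mathcal S(\overline{\mathbb R}_+)\to\mathcal S(\mathbb R)$, see [S1]. Then (2.3) defines an extension $\widetilde H_\varepsilon(\cdot,x)\in\mathcal S(\mathbb R^n)$ of $H_\varepsilon(\cdot,x)$. Put $\check H_\varepsilon(y,x)=\widetilde H_\varepsilon((y',-y_n),x)$ for $y_n\ge0$. By the definition of $G^+(P)$,

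$$\langle P_+,H_\varepsilon\rangle=\int_{\mathbb R^n_+}\operatorname{tr}\,[P\widetilde H_\varepsilon(\cdot,x)](x)\,dx-\langle G^+(P),\check H_\varepsilon\rangle.\tag{4.2}$$

The kernel $\check H_\varepsilon$ is a pure boundary layer. It has the form (2.3) with interior term zero and with $b$ replaced by

$$k(\varepsilon,x',\varepsilon u,-u-v,\eta')+b(\varepsilon,x',u,-v,\eta').$$

This function satisfies (a) because $u,v\ge0$. By (F3) and Proposition 3.1, the last term of (4.2) is thus the integral of an amplitude of order $\nu$ on $\mathbb R^{n-1}$ that vanishes at $\varepsilon=0$. It contributes only the term $\ell$ in (2.5). By (F3) and (c), that term involves only the first $\nu+n$ terms of the symbols of $P$ and $P_1$.

For the first term of (4.2), put

$$\hat k(\varepsilon,x,\eta)=\int e^{-iz\eta_n}k(\varepsilon,x,z,\eta')\,dz,\qquad\hat b(\varepsilon,x',u,\eta)=\int e^{-iz\eta_n}b(\varepsilon,x',u,u+z,\eta')\,dz.$$

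These functions and their derivatives decrease rapidly in $\eta$, resp. $(u,\eta)$. The Fourier transform of $\widetilde H_\varepsilon(\cdot,x)$ is

$$e^{-ix\cdot\xi}\big[\hat k(\varepsilon,x,\varepsilon\xi)+\hat b(\varepsilon,x',x_n/\varepsilon,\varepsilon\xi)\big].$$

The first term of (4.2) is therefore $\int_{\mathbb R^n}\sigma\,\bar d\xi$, where

$$\sigma(\varepsilon,\xi)=\int_{\mathbb R^n_+}\operatorname{tr}\big[p(x,\xi)\hat k(\varepsilon,x,\varepsilon\xi)\big]dx+\varepsilon\int_{\mathbb R^n_+}\operatorname{tr}\big[p(x',\varepsilon u,\xi)\hat b(\varepsilon,x',u,\varepsilon\xi)\big]dx'du.$$

This is an amplitude of order $\nu$, since (2.4) becomes

$$F=\int_{\mathbb R^n_+}\operatorname{tr}\big[a_P(x,\omega,s)\hat k(\rho s,x,\rho\omega)\big]dx+\rho s\int_{\mathbb R^n_+}\operatorname{tr}\big[a_P(x',\rho su,\omega,s)\hat b(\rho s,x',u,\rho\omega)\big]dx'du.$$

By (b), $\sigma(0,\xi)=\int_{\mathbb R^n_+}\operatorname{tr}p\,dx$. By (c), the coefficient of $s^j$ in $F$ involves only finite jets of the first $j+1$ terms of the symbols of $P$ and $P_1$. Corollary 2.4, with $d=\nu+n$, completes the proof. ∎

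The remaining ingredient uses no symbol calculation.

**Lemma 4.2.** *Let $A,A'$ be linear operators on $C^\infty(X,E)$ such that $AA'$ and $A'A$ belong to the calculus and have class $0$ and order $<-n$. Then $C_0([A,A'],P_{1,\mathrm D})=0$.*

*Proof.* By (F1), both products extend to trace class operators on $L^2$. Let $B$ be either of them. Since $(-\lambda)^NR_\lambda^N\to I$ strongly and boundedly as $\lambda\to-\infty$, we have $C_0(B,P_{1,\mathrm D})=\operatorname{Tr}B$. By Lidskii's theorem [Si, Ch. 3], $\operatorname{Tr}B$ is the sum of the nonzero eigenvalues of $B$, counted with algebraic multiplicity.

If $(B-c)^ru=0$ with $c\ne0$, then $u=Bq(B)u$ for a polynomial $q$. Iterating and using (F1), we see that $u$ is smooth. So the multiplicities can be computed on $C^\infty(X,E)$. There $A'$ maps $\ker(AA'-c)^r$ injectively into $\ker(A'A-c)^r$, and $A$ gives an injection in the opposite direction. Hence the multiplicities agree, and so do the traces. ∎

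**Proof of Theorem 2.1.** The finite part integrals in (3.3) and (4.1) do not involve the auxiliary operator. Summing over the localized pieces of $A$, we get

$$C_0(A,P_{1,\mathrm D})-C_0(A,P_{2,\mathrm D})=L(A,P_1)-L(A,P_2).\tag{4.3}$$

Part (i) now follows from Theorems 3.2 and 4.1.

In (ii), the vanishing for $\nu+\nu'<-n$ follows from (F2) and Lemma 4.2. If $\nu+\nu'\notin\mathbb Z$, both operators are s.g.o.s, and the vanishing is Corollary 3.4.

In the remaining case, let $M=\nu+\nu'+n+1$. Suppose that $A_1$ satisfies the same hypotheses as $A$ and has the same first $M$ homogeneous terms. Then $A-A_1$ has order $\nu-M=-\nu'-n-1$. By (F2) and Lemma 4.2,

$$C_0([A,A'],P_{1,\mathrm D})-C_0([A_1,A'],P_{1,\mathrm D})=C_0([A-A_1,A'],P_{1,\mathrm D})=0.$$

The same argument applies to $A'$. Finally, (4.3) applied to $[A,A']$ shows that the value is unchanged when $P_1$ is replaced by an auxiliary operator with the same first $M$ terms. ∎

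**Remark 4.3.** The commutator defect is also local in space. If $\varphi_i$ and $\varphi_j$ have disjoint supports, both products of $\varphi_iA$ and $\varphi_jA'$ are smoothing, so Lemma 4.2 applies. Thus $C_0([A,A'],P_{1,\mathrm D})$ is a sum of terms, each determined by the symbols on an arbitrarily small set. The argument does not give the residue formulas of [G4], [G5], which go beyond Theorem 2.1.

**Remark 4.4.** The number $f_d(0)$ is the integral over the unit sphere of the term of degree $-m$ in $\sigma(0,\cdot)$. Hence Corollary 2.4 also gives $c_0'=\frac12\operatorname{res}A$. By (2.5), changing $N$ changes $C_0$ by a universal multiple of $\operatorname{res}A$, as noted in [G5]. Using the Mellin transform in place of the Laplace transform gives the regular value at zero of the zeta function, namely (2.5) with $N=1$. All the results above hold for that normalization too.

**Remark 4.5.** Consider full matrices $\begin{pmatrix}P_++G&K\\T&S\end{pmatrix}$ of class zero, with an auxiliary operator $\operatorname{diag}(P_{1,\mathrm D},S_1)$. Only the diagonal entries contribute to the trace, and $S$ is covered by (1.1) on the closed manifold $X'$. In a commutator, the additional terms have the form $C_0([S,S'],S_1)$ or $C_0(KT,P_{1,\mathrm D})-C_0(TK,S_1)$. The proof of Lemma 3.3 applies to them unchanged, since the symbols of $K$, $T$ and $S$ are Hilbert–Schmidt maps between the spaces $L^2(\mathbb R_+,\mathbb C^{\dim E})$ and the boundary fibres. So these terms are local, and they vanish when the total order is noninteger or less than $1-n$.

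## Appendix A. The heat kernel of the auxiliary operator

We use the classical description of the resolvent of a differential boundary problem, see Seeley [S2] and [G2, Sect. 3.3].

*There is $\vartheta<\pi/2$ such that the spectra of $P_1$ and $P_{1,\mathrm D}$ lie in $|\arg\lambda|<\vartheta$, and the following holds outside this sector for $|\lambda|\ge1$. For each $M\ge1$,*

$$R_\lambda^M=\big((P_1-\lambda)^{-M}\big)_++G_\lambda^{(M)},$$

*where $G_\lambda^{(M)}$ is an s.g.o. of class $0$. Both terms are polyhomogeneous of order $-2M$ when $\mu=(-\lambda)^{1/2}$ is counted as an additional cotangent variable, uniformly in $\arg\mu$. Their first $l+1$ homogeneous terms are determined by finite jets of the first $l+1$ terms of the symbol of $P_1$.*

*Proof of Proposition 2.2.* Write the two terms of the kernel of $\chi R_\lambda^M\chi$, at $(y,x)$, as

$$\int e^{i(y-x)\cdot\xi}q_M(x,\xi,\lambda)\,\bar d\xi+\int e^{i(y'-x')\cdot\xi'}\tilde r_M(x',x_n,y_n,\xi',\lambda)\,\bar d\xi'.$$

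The functions $q_M,\tilde r_M$ are Fourier transforms of the kernels. They are therefore holomorphic in $\lambda$, with $\partial_\lambda q_M=Mq_{M+1}$ and $\partial_\lambda\tilde r_M=M\tilde r_{M+1}$.

Let $\mathcal C$ be the positively oriented boundary of $\{|\lambda|<1\}\cup\{|\arg\lambda|<\vartheta\}$. For $0<\varepsilon\le1$,

$$e^{-\varepsilon^2P_{1,\mathrm D}}=\frac i{2\pi}\int_{\mathcal C}e^{-\lambda}\varepsilon^{-2}R_{\lambda/\varepsilon^2}\,d\lambda.$$

This gives (2.3), where $\hat k$, the Fourier transform of $k$ in $z$, and $b$ are

$$\begin{aligned}\hat k(\varepsilon,x,\eta)&=\frac{i(M-1)!}{2\pi}\int_{\mathcal C}e^{-\lambda}\,\varepsilon^{-2M}q_M(x,\eta/\varepsilon,\lambda/\varepsilon^2)\,d\lambda,\\ b(\varepsilon,x',u,v,\eta')&=\frac{i(M-1)!}{2\pi}\int_{\mathcal C}e^{-\lambda}\,\varepsilon^{1-2M}\tilde r_M(x',\varepsilon u,\varepsilon v,\eta'/\varepsilon,\lambda/\varepsilon^2)\,d\lambda.\end{aligned}\tag{A.1}$$

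These formulas hold first for $M=1$, and then for every $M$ by integration by parts in $\lambda$.

Apply (2.1) with the covariable $\zeta=(\eta,\mu)$, resp. $\zeta=(\eta',\mu)$. The factors following $e^{-\lambda}$ in (A.1) take the form

$$|\zeta|^{-2M}\alpha_M\Big(x,\frac\zeta{|\zeta|},\frac\varepsilon{|\zeta|}\Big),\qquad|\zeta|^{1-2M}\beta_M\Big(x',|\zeta|u,|\zeta|v,\frac\zeta{|\zeta|},\frac\varepsilon{|\zeta|}\Big),$$

where $\alpha_M$ and $\beta_M$ have the properties of $a_P$ and $a_G$. Since $|\zeta|\ge1$ on $\mathcal C$, these factors are smooth for $0\le\varepsilon\le1$. Their derivatives of order $j$ in $(\varepsilon,x,u,v,\eta)$ are $O(|\zeta|^{1-2M+j})$, with rapid decrease in $(u,v)$ for the second factor. As $M$ is arbitrary and $e^{-\lambda}$ is integrable on $\mathcal C$, property (a) follows after multiplication by a cutoff in $\varepsilon$ that equals 1 on $[0,\frac12]$.

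The Taylor coefficients of these factors at $\varepsilon=0$ are the homogeneous terms of $q_M$ and $\tilde r_M$, which gives (c). In particular, $\hat k(0,x,\eta)=\chi(x)^2e^{-p_1^0(x,\eta)}$, where $p_1^0$ is the principal symbol of $P_1$. Setting $\eta=0$ gives (b). ∎

## Appendix B. Expansion of the frequency integrals

*Proof of Lemma 2.3.* The integral over $|\xi|\le1$ is smooth in $\varepsilon\ge0$. With $f=\int F\,\bar dS(\omega)$, the rest is

$$\int_1^\infty r^{d-1}f(\varepsilon r,1/r)\,dr.$$

Insert Taylor's formula $f(\rho,s)=\sum_{j<M}s^jf_j(\rho)+s^M\tilde f_M(\rho,s)$. All derivatives of $\tilde f_M$ are bounded. Hence the remainder contributes a $C^i$ function of $\varepsilon\ge0$ whenever $M>d+i$, and its constant term is its value at $\varepsilon=0$.

With $\kappa=d-j$, the $j$th term is

$$I_j(\varepsilon)=\varepsilon^{-\kappa}\int_\varepsilon^\infty\rho^{\kappa-1}f_j(\rho)\,d\rho.$$

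Integrating the Taylor expansion $f_j(\rho)\sim\sum_lf_{jl}\rho^l$ near $\rho=0$, we find

$$I_j(\varepsilon)\sim C_j\varepsilon^{-\kappa}-\sum_{l\ne-\kappa}\frac{f_{jl}}{\kappa+l}\,\varepsilon^l-f_{j,-\kappa}\,\varepsilon^{-\kappa}\log\varepsilon.$$

Here $C_j$ is a constant, and the last term is present only when $-\kappa\in\mathbb N$. Since $M$ is arbitrary, this proves the existence of the expansion.

For $\kappa\ne0$, the constant term of $I_j$ is $-f_j(0)/\kappa$. This is the finite part of $\int_1^Rr^{\kappa-1}f_j(0)\,dr$. For $\kappa=0$ that finite part is zero, while integration by parts gives

$$I_d(\varepsilon)=-f_d(0)\log\varepsilon-\int_0^\infty f_d'(\rho)\log\rho\,d\rho+o(1).$$

The finite parts just found, together with the values at $\varepsilon=0$ of the remainder and of the integral over $|\xi|\le1$, add up to $\operatorname{f.p.}\int\sigma(0,\xi)\,\bar d\xi$. ∎
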